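\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage[mathscr]{eucal}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\sC}{\mathscr C}
\newcommand{\M}[1]{\mathcal M(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the non-unital absorption theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correcting a statement of Elliott and Kucerovsky, Gabe proved that a separable extension with stable ideal is nuclearly absorbing precisely when it is purely large and is annihilated, modulo the ideal, by a full, properly infinite multiplier projection. His proof is a reduction to the unital Elliott--Kucerovsky theorem.
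We give a short, direct proof which quotes no absorption theorem. Pure largeness is applied to one pure state at a time, and the projection is needed only for the one pure state which is added by unitising.
The same argument also proves the unital theorem.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $0 \to \fB \to \fE \to \fA \to 0$ be an extension of $C^\ast$-algebras with $\fB$ stable, let $\tau$ be its Busby map, and let $\pi \colon \M{\fB} \to \M{\fB}/\fB$ be the quotient map.
A map is \emph{nuclear} if it is a point-norm limit of compositions of completely positive maps through matrix algebras.
A $\ast$-homomorphism $\sigma \colon \fA \to \M{\fB}$ is \emph{weakly nuclear} if all the maps $b^\ast \sigma(-) b$, $b \in \fB$, are nuclear. The maps $\pi \circ \sigma$ so obtained are the Busby maps of the trivial, weakly nuclear extensions.
The extension \emph{absorbs} $\sigma$ if a unitary in $\M{\fB}$ conjugates the Cuntz sum $\tau \oplus (\pi \circ \sigma)$ to $\tau$, and it is \emph{nuclearly absorbing} if it absorbs every weakly nuclear $\sigma$.
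It is \emph{purely large} if, whenever $x \in \fE \setminus \fB$, some stable, $\sigma$-unital $C^\ast$-subalgebra of $\overline{x \fB x^\ast}$ is full in $\fB$.

Building on work of Voiculescu \cite{Voi}, Kasparov \cite{Kas} and Kirchberg \cite{Kir}, Elliott and Kucerovsky proved that for unital, separable extensions, pure largeness is equivalent to the unital version of nuclear absorption \cite[Theorem 6]{EK}.
Gabe found that their non-unital statement fails, and he repaired it in \cite[Theorems 2.1 and 2.3]{Gab}. Pure largeness is enough when $\fA$ has no unit. In general one must also ask for a norm-full, properly infinite projection $P \in \M{\fB}$ with $P \fE \subset \fB$.
He deduces both results from the unital theorem, which carries nearly all of the difficulty, and for which recent accounts such as \cite[Theorem 4.15]{BG} still refer to \cite{EK}.

In this note we prove Gabe's theorems from scratch, as Theorems \ref{t:nonunital} and \ref{t:main}.
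The main task is to approximate nuclear maps by compressions $x \mapsto b^\ast x b$. For a single pure state this is a short estimate. Sums cost nothing, because the maps in question vanish on $\fB$. It follows that any family of pure states with jointly faithful GNS representations generates all nuclear maps.
The pure states of $\fA$ form such a family for the unitisation of $\fA$ when $\fA$ is non-unital. Otherwise one state is missing, and $P$ supplies it.
Section \ref{s:compare} says which ideas are borrowed and which steps of the earlier proof are avoided.

Apart from basic $C^\ast$-algebra theory we use two textbook facts.
\begin{itemize}
\item[(A)] If $\rho$ is a pure state and $L = \{ l : \rho(l^\ast l) = 0\}$ is its left kernel, then $\ker \rho = L + L^\ast$ \cite[Proposition 3.13.6]{Ped}.
\item[(B)] If $\fB$ is $\sigma$-unital and $X \subset \M{\fB}$ is countable, then $\fB$ has an increasing approximate unit $(e_n)_{n \geq 1}$ of positive contractions with $\| [y, e_n] \| \to 0$ for all $y \in X$; see \cite{Arv} or \cite[Section 3.12]{Ped}.
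\end{itemize}

Throughout, we fix an extension as above with \emph{$\fA$ separable and $\fB$ stable and $\sigma$-unital}. This includes the separable extensions of \cite{Gab}.
We write $\fE^\dagger$ and $\fA^\dagger$ for the forced unitisations, and $\chi$ for the character of $\fA^\dagger$ with kernel $\fA$.
Maps on $\fA^\dagger$ are regarded as maps on $\fE^\dagger$ which vanish on $\fB$. In formulas involving multipliers, an element of $\fE^\dagger$ stands for its canonical image in $\M{\fB}$, and $\equiv$ denotes equality modulo $\fB$.
By stability we may fix isometries $s_1, s_2, \ldots \in \M{\fB}$ with $\sum s_n s_n^\ast = 1$ strictly. Then $s_n^\ast c \to 0$ for every $c \in \fB$.

Any two pairs of isometries in $\M{\fB}$ whose range projections add up to $1$ differ by left multiplication by a unitary. Hence the extension absorbs $\sigma$ if and only if there are isometries $r_1, r_2 \in \M{\fB}$ such that
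\begin{equation}\label{eq:absorb}
r_1 r_1^\ast + r_2 r_2^\ast = 1 \quad \text{and} \quad x \equiv r_1 x r_1^\ast + r_2 \sigma(x) r_2^\ast \quad \text{for all } x \in \fE .
\end{equation}

\section{Approximating nuclear maps}\label{s:approx}

We begin by naming the maps which can be approximated by compressions.

\begin{definition}
Let $\sC$ be the set of maps $\phi \colon \fA^\dagger \to \fB$ such that for every finite $F \subset \fE^\dagger$ and $\epsilon > 0$ there is $b \in \fB$ with
\[
\| b^\ast x b - \phi(x) \| < \epsilon \qquad \text{for all } x \in F.
\]
A state $\rho$ on $\fA^\dagger$ is \emph{attained} if $\rho(-) b^\ast b \in \sC$ for every $b \in \fB$.
\end{definition}

Clearly $\sC$ is point-norm closed. Moreover, given finitely many $c \in \fB$, the element $b$ in the definition can be chosen so that also
\begin{equation}\label{eq:orth}
\| c b \| < \epsilon .
\end{equation}
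Indeed, $\phi(c^\ast c) = 0$, so it suffices to add the elements $c^\ast c$ to $F$ and to decrease the tolerance. This provides all the orthogonality we shall need.

\begin{lemma}\label{l:cone}
Let $\phi, \phi' \in \sC$, $a_1, \dots, a_n \in \fA^\dagger$ and $c_1, \dots, c_n \in \fB$. Then $\sC$ contains $\phi + \phi'$ and $\sum_{i,j} c_i^\ast \phi(a_i^\ast (-) a_j) c_j$.
\end{lemma}
\begin{proof}
Given $F$ and $\epsilon$, choose $b$ for $\phi$. Then choose $b'$ for $\phi'$, using \eqref{eq:orth} to arrange that $\| b^\ast x b' \| < \epsilon$ for $x \in F \cup F^\ast$. The element $b + b'$ works for $\phi + \phi'$ with tolerance $4 \epsilon$.
For the second map, lift each $a_j$ to $x_j \in \fE^\dagger$ and use $\sum_j x_j b c_j$, where $b$ is chosen for $\phi$, the set $\bigcup_{i,j} x_i^\ast F x_j$ and a sufficiently small tolerance.
\end{proof}

The next lemma is the only place where pure largeness is put to use.

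\begin{lemma}\label{l:pure}
If the extension is purely large, then every pure state $\rho \neq \chi$ on $\fA^\dagger$ is attained.
\end{lemma}
\begin{proof}
Fix $b \in \fB$, a finite set $F \subset \fE^\dagger$ and $\epsilon > 0$. Regard $\rho$ as a pure state on $\fE^\dagger$, with left kernel $L$. By (A), for $x \in F$ we may write $x - \rho(x) 1 = l_x + m_x^\ast$ with $l_x, m_x \in L$. Put
\[
h = \sum_{x \in F} (l_x^\ast l_x + m_x^\ast m_x) \in L, \qquad g = (\epsilon^2 1 - h)_+ .
\]
Since $g h g \leq \epsilon^2 g^2$, every $d \in \overline{g \fB}$ satisfies $d^\ast h d \leq \epsilon^2 d^\ast d$. Thus $\| l_x d \|$ and $\| m_x d \|$ are at most $\epsilon \| d \|$, and
\begin{equation}\label{eq:weyl}
\| d^\ast x d - \rho(x) d^\ast d \| \leq 2 \epsilon \| d \|^2 \qquad \text{for } x \in F, \ d \in \overline{g \fB}.
\end{equation}
So it suffices to find $d \in \overline{g \fB}$ with $\| d^\ast d - b^\ast b \| < \epsilon$.

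As $\rho \neq \chi$, there is $y \in \fE$ with $\rho(y) \neq 0$. The self-adjoint element $g - \epsilon^2 1$ lies in $C^\ast(h) \subset L$, so $\rho(g y) = \epsilon^2 \rho(y) \neq 0$. Hence $g y \in \fE \setminus \fB$, and pure largeness gives a stable $C^\ast$-subalgebra $\fD \subset \overline{g \fB}$ which is full in $\fB$.
By fullness, $b^\ast b$ is within $\epsilon$ of a finite sum $\sum_i c_i^\ast d_i^\ast d_i c_i$ with $d_i \in \fD$ and $c_i \in \fB$. By stability, there are isometries $t_i \in \M{\fD}$ with orthogonal ranges. Then $d = \sum_i (t_i d_i) c_i$ belongs to $\overline{g \fB}$, and $d^\ast d = \sum_i c_i^\ast d_i^\ast d_i c_i$.
\end{proof}

The counter example of \cite{Gab} shows that $\chi$ has to be left out.

\begin{example}
In \cite[Example 1.1]{Gab} one has $\fB = \mathbb K \oplus \mathbb K$ and $\fE = \fB + \mathbb C q$, where $q = Q \oplus 1$ for a projection $Q$ of infinite rank and corank. This extension is purely large. However, $\chi(1-q) = 1$, while $d^\ast (1-q) d \in \mathbb K \oplus 0$ for all $d \in \fB$. So $\chi$ is not attained.
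\end{example}

We now pass from states to arbitrary nuclear maps.

\begin{lemma}\label{l:nuclear}
Suppose that the direct sum of the GNS representations of the attained states is faithful on $\fA^\dagger$. Then $\sC$ contains every nuclear map $\fA^\dagger \to \fB$.
\end{lemma}
\begin{proof}
It is enough to treat $\theta \circ \psi$, where $\psi \colon \fA^\dagger \to M_n$ and $\theta \colon M_n \to \fB$ are completely positive. Consider the functionals
\[
X \mapsto \sum_{i,j} \rho(a_i^\ast X_{ij} a_j) \qquad (\rho \text{ attained}, \ a_1, \dots, a_n \in \fA^\dagger)
\]
on $M_n(\fA^\dagger)$. By the hypothesis, a self-adjoint $X$ on which they are all non-negative is positive. By the Hahn--Banach theorem, their finite sums are therefore weak$^\ast$ dense in the positive functionals.
Apply this to the positive functional $X \mapsto \sum_{i,j} \psi(X_{ij})_{ij}$ and evaluate at $a \otimes e_{ij}$. It follows that $\psi$ is a point-norm limit of finite sums of maps $a \mapsto [\rho(a_i^\ast a a_j)]_{ij}$ with $\rho$ attained. By Lemma \ref{l:cone} we may assume that $\psi$ is one of these maps.

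Let $[c_{ij}]$ be the square root of the positive matrix $[\theta(e_{ij})] \in M_n(\fB)$. Then
\[
\theta(\psi(a)) = \sum_k \sum_{i,j} \rho(a_i^\ast a a_j) c_{ki}^\ast c_{kj} = \lim_e \sum_k \sum_{i,j} c_{ki}^\ast \big( \rho(a_i^\ast a a_j) e^2 \big) c_{kj},
\]
where $e$ runs through an approximate unit of $\fB$. Since $\rho(-) e^2 \in \sC$, Lemma \ref{l:cone} shows that $\theta \circ \psi \in \sC$.
\end{proof}

\section{Proving the theorem}\label{s:proof}

The compressions are glued together by the classical quasi-central approximate unit argument, which we give in full.

\begin{lemma}\label{l:isometry}
Let $\Phi \colon \fA^\dagger \to \M{\fB}$ be a unital $\ast$-homomorphism with $b^\ast \Phi(-) b \in \sC$ for all $b \in \fB$. Then there is an isometry $v \in \M{\fB}$ such that $x v \equiv v \Phi(x)$ for all $x \in \fE^\dagger$.
\end{lemma}
\begin{proof}
Let $k \in \fB$ be strictly positive, and let $1 \in F_1 \subset F_2 \subset \cdots$ be finite, self-adjoint subsets of $\fE^\dagger$ whose union has dense image in $\fA^\dagger$.
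Take $(e_n)$ as in (B) for $X = \bigcup \Phi(F_n)$, and put $e_0 = 0$ and $f_n = (e_n - e_{n-1})^{1/2}$, so that $\sum f_n^2 = 1$ strictly. The square root is a uniform limit of polynomials on $[0,1]$, so after passing to a subsequence of $(e_n)$ we have $\| [\Phi(x), f_n] \| \leq 2^{-n}$ for $x \in F_n$.

Since $f_n \Phi(-) f_n \in \sC$, we may use \eqref{eq:orth}, with $c = k$ and $c = b_m^\ast x$ for $m < n$ and $x \in F_n$, to choose $b_1, b_2, \ldots \in \fB$ recursively such that $\| k b_n \| \leq 4^{-n}$ and such that the elements
\[
\Delta_{mn}(x) = b_m^\ast x b_n - \delta_{mn} f_n \Phi(x) f_n \in \fB
\]
satisfy $\| \Delta_{mn}(x) \| \leq 4^{-\max(m,n)}$ for $x \in F_{\max(m,n)}$. Then $\sum_{m,n} \| \Delta_{mn}(x) \| < \infty$ for all $x \in \bigcup F_n$, and $\sum_{m,n} \| \Delta_{mn}(1) \| \leq \sum_n (2n-1) 4^{-n} < 1$.

For every finite set $I \subset \mathbb N$ we have
\[
\Big( \sum_{n \in I} b_n \Big)^\ast \Big( \sum_{n \in I} b_n \Big) = \sum_{n \in I} f_n^2 + \sum_{m,n \in I} \Delta_{mn}(1).
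\]
Hence the partial sums of $\sum b_n$ are bounded, and $\sum b_n c$ converges for all $c \in \fB$. So does $\sum c b_n$, because $\sum k b_n$ converges and $\fB k$ is dense in $\fB$. Thus $v_0 = \sum b_n$ exists as a strict limit in $\M{\fB}$. For $x \in \bigcup F_n$ we get
\[
v_0^\ast x v_0 - \Phi(x) = \sum_{m,n} \Delta_{mn}(x) + \sum_n f_n [\Phi(x), f_n],
\]
and both series converge absolutely in $\fB$. By density, $v_0^\ast x v_0 \equiv \Phi(x)$ for all $x \in \fE^\dagger$.
Taking $x = 1$ gives $\| v_0^\ast v_0 - 1 \| < 1$, so $v = v_0 (v_0^\ast v_0)^{-1/2}$ is an isometry with $v \equiv v_0$. Finally, as $\Phi$ is multiplicative, expanding the product shows that $(x v - v \Phi(x))^\ast (x v - v \Phi(x)) \equiv 0$.
\end{proof}

\begin{proposition}\label{p:absorb}
If $\sC$ contains every nuclear map $\fA^\dagger \to \fB$, then the extension is nuclearly absorbing.
\end{proposition}
\begin{proof}
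Let $\sigma \colon \fA \to \M{\fB}$ be a weakly nuclear $\ast$-homomorphism. Its unital extension $\sigma^\dagger$ is weakly nuclear too, since $b^\ast \sigma^\dagger(-) b$ is the point-norm limit of the nuclear maps
\[
a \mapsto b^\ast \sigma(u a u) b + \chi(a) b^\ast (1 - \sigma(u^2)) b,
\]
where $u$ runs through an approximate unit of $\fA$.
Let $\Phi = \sum s_n \sigma^\dagger(-) s_n^\ast$. For $b \in \fB$, the map $b^\ast \Phi(-) b$ is a point-norm convergent sum of nuclear maps, and so lies in $\sC$. Let $v$ be given by Lemma \ref{l:isometry}.

The isometry $t = \sum s_{n+1} s_n^\ast$ commutes with the image of $\Phi$, and $t t^\ast = 1 - s_1 s_1^\ast$. Hence
\[
r_1 = 1 - v v^\ast + v t v^\ast, \qquad r_2 = v s_1
\]
are isometries with $r_1 r_1^\ast + r_2 r_2^\ast = 1$, which satisfy $x r_1 \equiv r_1 x$ and $x r_2 \equiv r_2 \sigma(x)$ for $x \in \fE$. This gives \eqref{eq:absorb}.
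\end{proof}

For the converse, it is enough to absorb scalar representations.

\begin{lemma}\label{l:converse}
\begin{itemize}
\item[$(i)$] If the extension absorbs $\sigma = 0$, then $P \fE \subset \fB$ for some norm-full, properly infinite projection $P \in \M{\fB}$.
\item[$(ii)$] If the extension is nuclearly absorbing, then it is purely large.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: In \eqref{eq:absorb} take $P = r_2 r_2^\ast$. It is equivalent to $1$, and hence full and properly infinite.

$(ii)$: Let $x \in \fE \setminus \fB$, and pick a state $\rho$ on $\fA$ with $\rho(x^\ast x) > 0$. Let $\lambda \colon \fA \to \mathbb B(\ell^2)$ be an infinite repeat of its GNS representation. The copies of the cyclic vector give an isometry $W \in \mathbb B(\ell^2)$ with $W^\ast \lambda(-) W = \rho(-) 1$.
Identify $\fB$ with $\fB \otimes \mathbb K$ and put $\sigma = 1 \otimes \lambda$. Compressing $\lambda$ by finite rank projections which increase to $1$ shows that $\sigma$ is weakly nuclear, so \eqref{eq:absorb} holds for some $r_1, r_2$.

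With $w = r_2 (1 \otimes W)$ we get $w^\ast x^\ast x w \equiv \rho(x^\ast x) 1$. Thus $z = x w s_n$ has $z^\ast z$ invertible for $n$ large, and $u = z (z^\ast z)^{-1/2}$ is an isometry in $x \M{\fB}$. The $C^\ast$-algebra $u \fB u^\ast \subset x \fB x^\ast$ is isomorphic to $\fB$, so it is stable and $\sigma$-unital. It is full since $u^\ast (u \fB u^\ast) u = \fB$.
\end{proof}

Both of Gabe's theorems now come down to checking the hypothesis of Lemma \ref{l:nuclear}. We take the non-unital quotient first.

\begin{theorem}[{\cite[Theorem 2.1]{Gab}}]\label{t:nonunital}
For an extension of a separable, non-unital $C^\ast$-algebra $\fA$ by a stable, $\sigma$-unital $C^\ast$-algebra $\fB$, nuclear absorption and pure largeness are equivalent.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{l:converse}. Suppose that the extension is purely large, and let $\fJ \subset \fA^\dagger$ be the common kernel of the GNS representations of the attained states.
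By Lemma \ref{l:pure}, the extension to $\fA^\dagger$ of any pure state on $\fA$ is attained, so $\fJ \cap \fA = 0$. If $\fJ \neq 0$, then $1 - a \in \fJ$ for some $a \in \fA$, and $a$ is a unit for $\fA$. Hence $\fJ = 0$, and Lemma \ref{l:nuclear} and Proposition \ref{p:absorb} apply.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{Gab}}]\label{t:main}
For an extension $0 \to \fB \to \fE \to \fA \to 0$ with $\fA$ separable and $\fB$ stable and $\sigma$-unital, the following are equivalent.
\begin{itemize}
\item[$(i)$] The extension is nuclearly absorbing.
\item[$(ii)$] The extension is purely large, and $P \fE \subset \fB$ for some norm-full, properly infinite projection $P \in \M{\fB}$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma \ref{l:converse} gives $(i) \Rightarrow (ii)$. Assume $(ii)$. By fullness, $1 = \sum_{i=1}^N m_i^\ast P m_i$ for some $m_i \in \M{\fB}$. By proper infiniteness, there are $t_i \in P \M{\fB} P$ with $t_i^\ast t_j = \delta_{ij} P$. So $w = \sum t_i m_i$ is an isometry with $P w = w$, and therefore $w^\ast x w \equiv \chi(x) 1$ for $x \in \fE^\dagger$. Consequently
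\[
(w s_n b)^\ast x (w s_n b) \to \chi(x) b^\ast b \qquad \text{for all } x \in \fE^\dagger, \ b \in \fB .
\]
Thus $\chi$ is attained. So are all other pure states on $\fA^\dagger$, by Lemma \ref{l:pure}. Lemma \ref{l:nuclear} and Proposition \ref{p:absorb} now give $(i)$.
\end{proof}

Together with Lemma \ref{l:converse}$(i)$, this yields the remaining formulation of the theorem.

\begin{corollary}[{\cite[Corollary 2.4]{Gab}}]
The conditions of Theorem \ref{t:main} hold exactly for those purely large extensions which absorb the zero extension.
\end{corollary}

\begin{remark}\label{r:unital}
If the extension is unital, one can run the argument with $\fE$ and $\fA$ in place of $\fE^\dagger$ and $\fA^\dagger$, and with unital $\sigma$. Lemma \ref{l:pure} then covers every pure state (take $y = 1$), and the map $\sigma$ in Lemma \ref{l:converse}$(ii)$ is unital. This proves the unital theorem \cite[Theorem 6]{EK}.
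\end{remark}

\section{How this compares with earlier proofs}\label{s:compare}

The outline above is the classical one, which is also followed in \cite{EK}: approximate by compressions, glue, and absorb an infinite repeat.
Lemma \ref{l:isometry} and Proposition \ref{p:absorb} are arguments of Voiculescu, Arveson and Kasparov \cite{Voi, Arv, Kas}; see also \cite{DE}, and \cite{GS}, where a condition like \eqref{eq:orth} is called containment at infinity.
Lemma \ref{l:cone} says that $\sC$ is an operator convex cone in the sense of \cite{KR}. Such cones are applied to absorption in \cite{GR}, which also allows $\sigma$-unital ideals.
The use of pure states goes back to Glimm and to Kirchberg \cite{Kir}, and \eqref{eq:weyl} is the mechanism behind the excision theorem of \cite{AAP}. The construction of $d$ from a stable, full subalgebra is a weak form of \cite[Lemma 7]{EK}.
The density argument in Lemma \ref{l:nuclear} is Fell's \cite{Fel}, and a related domination result for full $\ast$-homomorphisms is found in \cite[Section 3]{Gab2}. Making an element of $\fB$ small by compressing with an isometry is a device used in \cite{Gab}.

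Sections \ref{s:approx} and \ref{s:proof} replace both the reduction in \cite{Gab} and the theorem of \cite{EK} on which it rests. The savings come from three places.

First, \eqref{eq:weyl} holds for \emph{every} $d$ in the right ideal $\overline{g \fB}$, and $\| d \|$ is controlled by $d^\ast d$. So a separate comparison lemma with norm estimates is not needed, and neither is $\sigma$-unitality of $\fD$.
Since states are added afterwards by \eqref{eq:orth}, we never have to handle several pure states at once. In particular, we need neither Glimm's lemma nor a distinction between equivalent and inequivalent pure states.

Second, the proof in \cite{Gab} passes to the unitised extension and shows that it is purely large, by way of an auxiliary extension of $\mathbb C$ \cite[Lemma 2.2]{Gab} which itself relies on \cite{EK}. Here the whole difference between the unital and the non-unital theorems is the single state $\chi$, and it is settled in the few lines which prove Theorems \ref{t:nonunital} and \ref{t:main}.

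Third, the converse is obtained in \cite{Gab} from the existence of a trivial, weakly nuclear, purely large extension, together with the permanence of pure largeness under Cuntz sums \cite[Lemma 13]{EK}. Lemma \ref{l:converse} uses neither, since it exhibits the required subalgebra directly as $u \fB u^\ast$.

\end{document}
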